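\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathcal N}
\newcommand{\CL}{\mathcal L}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\Om}{\Omega}
\newcommand{\bd}{\partial\Omega}
\newcommand{\M}{\mathfrak M^+(\partial\Omega)}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[A nonlinear representation theorem]{A representation theorem for elliptic equations with Hardy potential and critical gradient nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

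\begin{abstract}
Let $\Om\subset\R^N$ be a bounded uniform domain, for instance a Lipschitz domain, and let $\delta$ be the distance to $\bd$. We classify the positive solutions of $-F(D^2u)-\mu\delta^{-2}u+u\,g(x,\nabla u/u)=0$, where $F$ is the Laplacian or a convex Bellman operator, $g$ is semiconcave with quadratic growth, and $\mu$ is below the Hardy constant of the equation. The boundary trace of a solution is defined through the equation linearized at that solution. We prove that every positive measure on $\bd$ is the trace of exactly one positive solution and that all positive solutions arise in this way. This extends the Herglotz--Martin--Ancona representation to nonlinear equations. We also obtain a relative Fatou theorem and the uniqueness of isolated boundary singularities. For viscous Hamilton--Jacobi equations with a uniformly convex Hamiltonian of quadratic growth, it follows that the solutions, without any condition of sign or growth, correspond bijectively, up to constants, to the probability measures on $\bd$.
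\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the description, by measures on the boundary, of all positive solutions of
\begin{equation}\label{model}
-\Delta u-\frac{\mu}{\delta^2}u+u\,g\Big(x,\frac{\nabla u}{u}\Big)=0 .
\end{equation}
Here $\Om$ is a bounded domain in $\R^N$ ($N\ge2$), $\delta(x)=\dist(x,\bd)$, $\mu\in\R$, and $g$ may grow quadratically. Typical gradient terms are
$$a(x)\frac{|\nabla u|^2}{u}\quad(\sup a<1)\qquad\text{and}\qquad-\delta^{q-2}u^{1-q}|\nabla u|^q\quad(1\le q\le2).$$
They are critical: near $\bd$ they scale like the Laplacian and the Hardy potential. Through the substitution $u=e^{-cv}$, equation \eqref{model} also governs the solutions of arbitrary sign of the viscous Hamilton--Jacobi equation
\begin{equation}\label{HJ}
-\Delta v+H(x,\nabla v)+\frac{\mu}{\delta^2}=0 .
\end{equation}

When $g=0$ the answer is the Representation Theorem for $L_\mu=\Delta+\mu\delta^{-2}$. If $\Om$ is Lipschitz and $\mu$ is smaller than the Hardy constant
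$$C_H(\Om)=\inf_{\varphi\in C_c^\infty(\Om)\setminus\{0\}}\frac{\int_\Om|\nabla\varphi|^2dx}{\int_\Om\varphi^2\delta^{-2}dx},$$
then positive $L_\mu$ harmonic functions correspond bijectively to positive measures on $\bd$. This follows from the work of Ancona \cite{An}; see also \cite{MN,GV}.

The theory of boundary traces seeks such a correspondence for nonlinear equations. For $-\Delta u+u^q=0$ it was completed by Mselati, Dynkin and Marcus \cite{Ms,Dy,Ma}. Gradient terms were taken up by Nguyen and V\'eron \cite{NV}, and Gkikas and Nguyen \cite{GN} added the Hardy potential. For
\begin{equation}\label{GN}
-L_\mu u+h(|\nabla u|)=0
\end{equation}
they solved the problem with a positive measure as boundary datum when $h$ is subcritical. For $h(t)=t^q$, $1<q<2$, they also studied isolated singularities and removable sets. In these works the trace of a solution is measured with the harmonic measures of the linear part.

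Such a trace cannot classify the solutions at critical growth. If $\mu=0$ and $g=a|p|^2$ with a constant $a<1$, then \eqref{model} says that $u^{1-a}$ is harmonic. In a ball, all the solutions which come from singular measures have trace zero when $a<0$, and they have no finite trace when $a>0$. This example is tractable because a change of unknown makes it linear. The Hopf--Cole transformation plays the same role for $h(t)=t^2$ in \cite{NV}, and in the description by Abdellaoui, Dall'Aglio and Peral \cite{ADP} of solutions with interior singularities. No such device is available when $a$ depends on $x$, or for a general $h$ with $h''$ between two positive constants. For fully nonlinear homogeneous equations, solutions with one boundary singularity were classified by Armstrong, Sirakov and Smart \cite{ASS}. We know of no earlier description of all positive solutions in any of these cases.

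Our method applies to the more general equation
\begin{equation}\label{E}\tag{E}
-F(D^2u)-\frac{\mu}{\delta^2}u+u\,g\Big(x,\frac{\nabla u}{u}\Big)=0\quad\text{in }\Om,\qquad F(M)=\max_{A\in\mathcal A}A:M,
\end{equation}
where $\mathcal A$ is a nonempty compact convex set of symmetric matrices with $I\le A\le\Lambda I$. This includes the Laplacian and Pucci's maximal operator. Solutions and supersolutions of \eqref{E} are positive functions in $C^2(\Om)$. We require that
\begin{gather}
\label{g1}\tag{g$_1$} g\text{ is locally H\"older on }\Om\times\R^N\text{ and }|g(x,p)|\le\Lambda(|p|^2+\delta(x)^{-2}),\\
\label{g2}\tag{g$_2$} p\mapsto\kappa|p|^2-g(x,p)\text{ is convex for all }x,\text{ with a constant }\kappa\in[0,1).
\end{gather}
No continuity of $g$ up to $\bd$ is needed. Put $\theta=1-\kappa$, and define the Hardy constant of the equation by
$$\mu^*=\sup\{\mu\in\R:\ \eqref{E}\text{ has a supersolution}\}.$$
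For $L_\mu$ this is $C_H(\Om)$. There are no solutions when $\mu>\mu^*$.

Recall that $\Om$ is \emph{uniform} if any two points $x,y\in\Om$ are joined by a curve of length at most $C|x-y|$ along which $\delta$ is at least $C^{-1}$ times the arc length to the nearer endpoint. Bounded Lipschitz and NTA domains are uniform.

\medskip
{\bf We assume throughout that $\Om$ is bounded and uniform, that \eqref{g1} and \eqref{g2} hold, and that $\mu<\mu^*$.} A point $x_0\in\Om$ is fixed.
\medskip

The main idea is to let each solution choose its own harmonic measure. Call \eqref{E} \emph{differentiable} if $g$ is differentiable in $p$ and $F$ is differentiable at $D^2u(x)$ for every solution $u$ and every $x$. For \eqref{model} only the first condition is needed. The linearization of a differentiable equation at a solution $u$ is
$$L^u\psi=F'(D^2u):D^2\psi-\nabla_pg\cdot\nabla\psi+\Big(\frac\mu{\delta^2}-g+p\cdot\nabla_pg\Big)\psi,\qquad p=\frac{\nabla u}{u}.$$
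By homogeneity $L^uu=0$. Hence $L^u$ has a harmonic measure $\omega^{x_0}_{u,D}$ in each smooth domain $D\Subset\Om$ containing $x_0$.

\begin{definition}\label{deftr}
Let \eqref{E} be differentiable. A solution $u$ has \emph{boundary trace} $\tr(u)=\nu$ if, for every increasing exhaustion of $\Om$ by smooth domains $\Om_n\Subset\Om$,
$$\lim_{n\to\infty}\int_{\partial\Om_n}\phi\,u\,d\omega^{x_0}_{u,\Om_n}=\int_{\bd}\phi\,d\nu\qquad\forall\phi\in C(\overline\Om).$$
\end{definition}

For $L_\mu$ harmonic functions this is the trace used in \cite{GV,GN}. For a nondifferentiable equation, derivatives are replaced by subdifferentials (Definition \ref{defdiff}), and a solution may then have several traces. Our main result is the following.

\medskip
\noindent\textbf{Theorem A.} {\it (Representation) Every nonzero $\nu\in\M$ is a trace of exactly one solution $\K[\nu]$ of \eqref{E}, and every solution is of this form. The map $\K$ is continuous from weak convergence of measures to $C^2_{loc}(\Om)$. If \eqref{E} is differentiable, $\K$ is a homeomorphism of $\M\setminus\{0\}$ onto the set of solutions.}
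\medskip

The operator $\K$ is homogeneous, but in general not additive. Differentiability is needed for the last assertion: for Pucci's equation with $\mu=0$ and $g=0$, the harmonic measure of each operator $A:D^2$, $A\in\mathcal A$, is a trace of the constant $1$.

Uniqueness in Theorem A comes from a relative Fatou theorem.

\medskip
\noindent\textbf{Theorem B.} {\it (Boundary behavior) Let $u,v$ be solutions of \eqref{E} and let $\nu$ be a trace of $u$. Then $v/u$ has a finite nontangential limit $f$ at $\nu$-a.e. point, and
\begin{equation}\label{fatou}
\int_{\bd}f^\theta\,d\nu\le u(x_0)^{1-\theta}v(x_0)^\theta .
\end{equation}
If $f\ge1$ $\nu$-a.e., then $v\ge u$ in $\Om$.}
\medskip

The trace locates the singularities of a solution. Fix $\mu'\in(\mu,\mu^*)$ and a solution $\Psi$ of \eqref{E} with $\mu'$ in place of $\mu$, such that $\Psi(x_0)=1$ (see Section 2.3). It serves as a gauge for vanishing at the boundary, as the weight $W$ does in \cite{GN}.

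\medskip
\noindent\textbf{Theorem C.} {\it (Singular sets) Let $S\subset\bd$ be compact and nonempty. A solution $u$ satisfies
\begin{equation}\label{vanish}
\lim_{x\to\xi}\frac{u(x)}{\Psi(x)}=0\qquad\forall\xi\in\bd\setminus S
\end{equation}
if and only if one, and then each, of its traces is supported in $S$. In particular, for $S=\{y\}$ there is exactly one such solution up to a constant factor.}
\medskip

In the semilinear case we can determine all the solutions which have the same nontangential boundary values as a given one.

\medskip
\noindent\textbf{Theorem D.} {\it (Dirichlet problem) Consider \eqref{model}, and assume that $\nabla_pg$ exists and is Lipschitz in $p$, uniformly in $x$. Let $u_0$ be a solution and $\nu_0=\tr(u_0)$.

(i) Let $u$ be a solution, and let $E$ be the set where $u/u_0$ has a nontangential limit in $(0,\infty)$. Then $\tr(u)$ and $\nu_0$ are equivalent on $E$ and mutually singular on $\bd\setminus E$.

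(ii) Associate with $u$ the singular part $\sigma$ of $\tr(u)/u(x_0)$ with respect to $\nu_0$. This gives a bijection from the solutions such that $u/u_0\to1$ nontangentially $\nu_0$-a.e. onto the measures $\sigma\in\M$ with $\sigma\perp\nu_0$ and $\sigma(\bd)<1$.}
\medskip

We now turn to \eqref{HJ}. Assume that $H$ is locally H\"older, of class $C^2$ in $p$, and that
\begin{equation}\label{H}
H(x,0)=0,\quad\nabla_pH(x,0)=0,\quad 2a_1I\le D_p^2H\le2a_2I\qquad(0<a_1\le a_2).
\end{equation}
With $\mu=0$ this covers \eqref{GN} whenever $h\in C^2$, $h(0)=h'(0)=0$ and $h''$ lies between two positive constants.

\medskip
\noindent\textbf{Theorem E.} {\it (Hamilton--Jacobi equations) Assume \eqref{H} and $a_2\mu<C_H(\Om)$. For every real-valued solution $v\in C^2(\Om)$ of \eqref{HJ}, the harmonic measures at $x_0$ of $\Delta-\nabla_pH(x,\nabla v)\cdot\nabla$ in $\Om_n$ converge to a probability measure $\omega_v$ on $\bd$. The map $v\mapsto\omega_v$ is a homeomorphism from the solutions with $v(x_0)=0$ onto the probability measures on $\bd$.

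Suppose moreover that $\mu=0$, and let $\omega$ be the classical harmonic measure. Then every solution has a nontangential limit in $(-\infty,+\infty]$ at $\omega$-a.e. point. The solutions which have $\omega$-a.e. the same limits as a given bounded solution correspond bijectively to the positive measures $\sigma\perp\omega$ of mass less than $1$.}
\medskip

The hypotheses $\kappa<1$ and $\mu<\mu^*$ cannot be dropped from Theorem A. If $g=|p|^2$ and $\mu=0$ in \eqref{model}, the solutions are the exponentials of harmonic functions, and all their traces are multiples of $\omega$. If $\Om$ is smooth and $\mu=C_H(\Om)<\frac14$, the positive $L_\mu$ harmonic functions are the multiples of a ground state (see \cite{MMP}).

Our results do not cover \eqref{GN} with $h(t)=t^q$, $1<q<2$, and we do not know whether the bijection in Theorem E persists there. The Fatou theorem on which our proof rests fails as soon as the growth is less than quadratic.

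\medskip
\noindent\textbf{Proposition F.} {\it (Subquadratic growth) Let $h:\R_+\to\R_+$ be convex and nondecreasing, with $h(0)=0$ and $h(t)=o(t^2)$ as $t\to\infty$. Then $-\Delta v+h(|\nabla v|)=0$ has a solution in $(0,1)^N$ which, for a.e. $x'$, is unbounded above and below as $x_N\to0$.}
\medskip

Let us describe the proof of Theorem A. A trace of $u$ is the exit law of a diffusion attached to $u$. For any other solution $v$, convexity makes $(v/u)^\theta$ a supermartingale along this diffusion. We show that its limit is a nontangential limit, hence a function on $\bd$ which does not depend on the diffusion. If $u$ and $v$ share a trace, \eqref{fatou} then holds for both $f$ and $1/f$, which forces $f=1$. For existence we superpose solutions with one singular point, and choose their coefficients by minimizing a convex function.

The duality between boundary values and exit laws is familiar from stochastic optimal transport \cite{MT}. Using each solution to test the linearization at the other recalls the uniqueness argument of Lasry and Lions \cite{LL}. The identification of the limit is in the spirit of \cite{An} and of the box method of Bass and Burdzy \cite{BB}. We give a direct proof of it, because our diffusions need not be Markov processes.

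The paper is organized as follows. Section 2 contains the convexity inequality and the a priori estimates. In Section 3 we construct the boundary trace. Theorem B and uniqueness are proved in Section 4, Theorems A and C in Section 5, and Theorems D and E in Section 6. Proposition F is proved in the Appendix.

\medskip
\noindent\textbf{Notation.} $\M$ is the cone of finite positive Borel measures on $\bd$. Constants $c,C$ may depend on $\Om,F,g,\mu,\mu',x_0$, but not on the solution. The quasihyperbolic distance $k(x,y)$ is the infimum of $\int\delta^{-1}ds$ over the curves from $x$ to $y$ in $\Om$. Integrating along a curve given by uniformity yields
\begin{equation}\label{unif}
k(x,y)\le C\log\Big(2+\frac{|x-y|}{\min\{\delta(x),\delta(y)\}}\Big).
\end{equation}
A nontangential limit at $\xi\in\bd$ is a limit within each of the sets $\Gamma_R(\xi)=\{x\in\Om:|x-\xi|\le R\delta(x)\}$. By uniformity, $\xi\in\overline{\Gamma_R(\xi)}$ for large $R$.

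\section{Convexity and a priori estimates}

\subsection{The convexity inequality}
For a positive $C^2$ function $u$ put
$$\N[u]=\frac{F(D^2u)}u+\frac\mu{\delta^2}-g\Big(x,\frac{\nabla u}u\Big).$$
Subsolutions satisfy $\N[u]\ge0$ and supersolutions satisfy $\N[u]\le0$. Since $\N[cu]=\N[u]$ for $c>0$,
\begin{equation}\label{touch}
\N[u]\le\N[v]\quad\text{at a local maximum of }u/v .
\end{equation}
Let $\partial F(M)=\{A\in\mathcal A:A:M=F(M)\}$, and let $\partial g(x,p)$ be the set of $\beta\in\R^N$ such that
$$g(x,p+p')\le g(x,p)+\beta\cdot p'+\kappa|p'|^2\qquad\forall p'\in\R^N.$$
These sets are nonempty and compact, and both set-valued maps have closed graph. The Lipschitz estimate for convex functions and \eqref{g1} give $|\beta|\le C(|p|+\delta^{-1})$. In particular $g(x,p)\le\kappa|p|^2+C|p|\delta^{-1}+C\delta^{-2}$. Therefore $w=\log u$ satisfies
\begin{equation}\label{logeq}
F(D^2w)+\frac\theta2|\nabla w|^2-\frac C{\delta^2}\le\N[u]\le F(D^2w)+C|\nabla w|^2+\frac C{\delta^2}.
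\end{equation}
With $p=\nabla u(x)/u(x)$, define
\begin{align*}
\Sigma_u(x)&=\{(A,2Ap-\beta):A\in\partial F(D^2u(x)),\ \beta\in\partial g(x,p)\},\\
\CL_u\phi(x)&=\max_{(A,b)\in\Sigma_u(x)}\big(A:D^2\phi(x)+b\cdot\nabla\phi(x)\big).
\end{align*}
For a solution of a differentiable equation, $\Sigma_u(x)$ is a single point and $\CL_u\phi=u^{-1}L^u(u\phi)$.

\begin{lemma}\label{convex}
For positive $C^2$ functions $u$ and $v$,
\begin{equation}\label{key}
\CL_u\big[(v/u)^\theta\big]\le\theta\,(v/u)^\theta\big(\N[v]-\N[u]\big).
\end{equation}
If $v_1,\dots,v_J$ are supersolutions, so is $(\sum v_j^\theta)^{1/\theta}$.
\end{lemma}

\begin{proof}
Let $z=\log(v/u)$ and $(A,b)\in\Sigma_u(x)$. We have
$$\frac{D^2v}v=\frac{D^2u}u+D^2z+p\otimes\nabla z+\nabla z\otimes p+\nabla z\otimes\nabla z .$$
Using $F(D^2v)\ge A:D^2v$, the definition of $\partial g$, and $A\ge I$, we get
$$\N[v]-\N[u]\ge A:D^2z+b\cdot\nabla z+\theta A\nabla z\cdot\nabla z=\theta^{-1}e^{-\theta z}\big(A:D^2+b\cdot\nabla\big)e^{\theta z}.$$
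This is \eqref{key}. Now take $u=(\sum v_j^\theta)^{1/\theta}$ and $v=v_j$, multiply by $(v_j/u)^\theta$, and sum over $j$ with $(A,b)$ fixed. Since $\sum(v_j/u)^\theta=1$, we obtain $\N[u]\le\sum(v_j/u)^\theta\N[v_j]\le0$.
\end{proof}

\subsection{Gradient estimates}
We use the interior theory of \cite{CC}: the weak Harnack inequality, the local maximum principle with any positive exponent, and the $C^{1,\alpha}$ and $C^{2,\alpha}$ estimates for $F(D^2w)=f$ with $f$ bounded and H\"older, respectively.

\begin{lemma}\label{grad}
Let $w\in C^2(B(x,r))$ satisfy $|F(D^2w)|\le a(|\nabla w|^2+r^{-2})$, where $a\ge1$. Assume that either $|w|\le a$, or $F(D^2w)\le-a^{-1}|\nabla w|^2+ar^{-2}$. Then $r|\nabla w(x)|\le C(a,F)$.
\end{lemma}

\begin{proof}
Take $x=0$ and $r=1$. Suppose that $|\nabla w_n(0)|\to\infty$ for a sequence of such functions, all satisfying the same alternative. Let $x_n$ maximize $(\frac12-|x|)|\nabla w_n(x)|$ on $|x|\le\frac12$, and put
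$$m_n=|\nabla w_n(x_n)|,\qquad W_n(y)=w_n(x_n+y/m_n)-w_n(x_n).$$
Then $|\nabla W_n|\le2$ on balls whose radii tend to infinity. A subsequence converges in $C^1_{loc}(\R^N)$ to a function $W$ with $|\nabla W(0)|=1$. In the viscosity sense, $e^{aW}$ is a subsolution and $-e^{-aW}$ is a supersolution of $F(D^2\cdot)=0$. Under the second alternative, $e^{W/(a\Lambda)}$ is a supersolution too.

Suppose that $U\ge0$ is an entire supersolution, $V\ge0$ is an entire subsolution, and $V\le C_1U^s$ with $s>0$. The local maximum principle and the weak Harnack inequality on large balls give $\sup V\le C_2(\inf U)^s$. With $U=e^{W/(a\Lambda)}$ and $V=e^{aW}$, this shows that $W$ is bounded under the second alternative, as it is under the first. Subtract a constant so that $\inf W=0$, and take $U=1-e^{-aW}$, $V=e^{aW}-1$. We obtain $W\equiv0$, a contradiction.
\end{proof}

By \eqref{logeq}, the lemma applies to $\log u$ when $\N[u]=0$ in an open set $O\subset\Om$. Thus
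\begin{equation}\label{harn}
|\nabla u(x)|\le\frac{Cu(x)}{\dist(x,\partial O)} .
\end{equation}
On a connected set, solutions normalized at one point therefore form a compact family in $C^2_{loc}$. For solutions in $\Om$ we also get $|b|\le C/\delta(x)$ for all $(A,b)\in\Sigma_u(x)$.

\subsection{Subsolutions and supersolutions}
The next lemma is a version of a classical method (cf.\ \cite{KK}).

\begin{lemma}\label{subsup}
Let $O$ be open and let $T$ be an open interval. Let $G(x,s,p)$ be locally H\"older on $O\times T\times\R^N$, with at most quadratic growth in $p$, locally uniformly in $(x,s)$. Let $\underline u\le\overline u$ map $O$ into $T$. Assume that $\overline u$ is a $C^2$ supersolution of $-F(D^2u)=G(x,u,\nabla u)$, and that $\underline u$ is locally Lipschitz and is touched from below at each point by a local $C^2$ subsolution. Then there is a solution $u\in C^2(O)$ with $\underline u\le u\le\overline u$.
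\end{lemma}

\begin{proof}
Let $D\Subset O$ be smooth. Let $G_n$ be the truncation of $G$ at $\pm n$, and put $\hat u=\max\{\underline u,\min\{u,\overline u\}\}$. The problem
$$F(D^2u)=\arctan(u-\hat u)-G_n(x,\hat u,\nabla u)\ \text{ in }D,\qquad u=\overline u\ \text{ on }\partial D$$
has a bounded right-hand side. The global $W^{2,p}$ theory \cite{Wi} and Schauder's fixed point theorem in $C^1(\overline D)$ give a solution, which belongs to $C^2(D)$. For large $n$, we have $G_n=G$ at any positive maximum of $u-\overline u$ or of $\underline u-u$, and the arctangent term then excludes such a maximum. So $u=\hat u$. Lemma \ref{grad} and the interior estimates allow us to let $n\to\infty$ and then $D\uparrow O$.
\end{proof}

By \eqref{logeq}, $e^{ax_1}$ is a subsolution of \eqref{E} in a given $D\Subset\Om$ if $a$ is large. The same holds with $\mu'$ in place of $\mu$. Since $\mu'<\mu^*$, Lemma \ref{subsup} gives solutions with parameter $\mu'$ in every such $D$. Normalizing at $x_0$ and passing to the limit, we obtain the function $\Psi$ of the Introduction. It satisfies
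$$\N[\Psi]=-(\mu'-\mu)\delta^{-2},\qquad|\nabla\Psi|\le C\Psi/\delta .$$
By the Lipschitz bounds on $F$ and $g$, there is $c_0>0$ such that
\begin{equation}\label{pert}
\N[\Psi e^\zeta]<0\quad\text{at each point where}\quad\delta|\nabla\zeta|+\delta^2|D^2\zeta|\le c_0 .
\end{equation}
Let $\rho$ be a regularized distance \cite[Chapter VI]{St}. Thus $\rho$ is smooth and comparable to $\delta$, and $|\nabla\rho|+\delta|D^2\rho|\le C$. By \eqref{pert} we can fix $\gamma>0$ such that
\begin{equation}\label{barriers}
\Psi\rho^\gamma\qquad\text{and}\qquad\Psi_y(x)=\Psi(x)\big(\delta(y)^2+|x-y|^2\big)^{\gamma/2}\quad(y\in\Om)
\end{equation}
are strict supersolutions. Finally, by \eqref{unif} and \eqref{harn}, there is $m\ge1$ such that, for every solution $u$, the function $\Phi=(\Psi/u)^\theta$ satisfies
\begin{equation}\label{Phi}
\frac{\Phi(x)}{\Phi(y)}\le\Big(2+\frac{|x-y|}{\min\{\delta(x),\delta(y)\}}\Big)^m\qquad\forall x,y\in\Om .
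\end{equation}

\section{The linearized problem and the boundary trace}

Let $u$ be a solution of \eqref{E}. Put $\G_u\phi=\delta^2\CL_u\phi$ in $\Om$ and $\G_u\phi=0$ on $\bd$. For $\phi\in C^2(\R^N)$ this function is upper semicontinuous on $\overline\Om$, and
\begin{equation}\label{Gbound}
|\G_u\phi|\le C(\delta^2|D^2\phi|+\delta|\nabla\phi|).
\end{equation}
Let $X_t$ be the coordinate process on $C([0,\infty),\overline\Om)$, and let $(\F_t)$ be its filtration.

\begin{definition}\label{defdiff}
A \emph{$u$-diffusion} from $x\in\Om$ is a probability $P$ on this space such that $X_0=x$ a.s. and $\phi(X_t)-\int_0^t\G_u\phi(X_s)\,ds$ is a supermartingale for each $\phi\in C^2(\R^N)$. A \emph{trace} of $u$ is a measure of the form $u(x_0)P(X_\infty\in\cdot\,)$, where $P$ is a $u$-diffusion from $x_0$ and $X_\infty=\lim_{t\to\infty}X_t$.
\end{definition}

The $u$-diffusions from $x$ form a convex set. Their defining property amounts to countably many inequalities. By optional stopping, if $\tau$ is a finite stopping time with $X_\tau\in\Om$, the conditional law of $X_{\tau+\cdot}$ given $\F_\tau$ is a.s. a $u$-diffusion from $X_\tau$.

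\begin{lemma}\label{basic}
Let $P$ be a $u$-diffusion from $x$.

(i) Almost surely $X_t\in\Om$ for all $t$. For every supersolution $v$, $(v/u)^\theta(X_t)$ is a supermartingale.

(ii) Almost surely $(\Psi/u)(X_t)\to0$, and $X_\infty$ exists and lies on $\bd$.

(iii) For $\phi\in C^2(\R^N)$, $|\E\phi(X_\infty)-\E\phi(X_t)|\le C(x,\phi)e^{-ct}$, uniformly in $u$ and $P$.
\end{lemma}

\begin{proof}
By localization, any $\phi\in C^2(\Om)$ can be used in Definition \ref{defdiff} up to the exit time $\tau_D$ from a domain $D\Subset\Om$. Since $\G_u(-\log\rho)\le C$, we have $\E[-\log\rho(X_{t\wedge\tau_D})]\le-\log\rho(x)+Ct$. So $\bd$ is not reached in finite time. A nonnegative local supermartingale is a supermartingale, and (i) follows from \eqref{key}.

By \eqref{key} again, $\G_u\Phi\le-\lambda\Phi$ with $\lambda=\theta(\mu'-\mu)$. Hence $e^{\lambda t}\Phi(X_t)$ is a nonnegative supermartingale, and $\Phi(X_t)\to0$. Inequality \eqref{Phi} gives $\delta(y)\le C(x)(\Phi(y)/\Phi(x))^{1/m}$. By Jensen's inequality,
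$$\E\,\delta(X_t)\le C(x)e^{-\lambda t/m}.$$
Together with \eqref{Gbound}, this yields $\E\int_t^\infty|\G_u\phi(X_s)|\,ds\le C(x,\phi)e^{-\lambda t/m}$. The supermartingale convergence theorem shows that $\phi(X_t)$ converges a.s., and (ii) follows. Using both $\phi$ and $-\phi$, we get (iii).
\end{proof}

\begin{lemma}\label{stab}
(i) For every solution $u$ and every $x\in\Om$ there is a $u$-diffusion from $x$.

(ii) Let $u_n,u$ be solutions with $u_n\to u$ in $C^2_{loc}(\Om)$, and let $P_n$ be a $u_n$-diffusion from $x$. Along a subsequence, $P_n$ converges weakly to a $u$-diffusion $P$, and the laws of $X_\infty$ converge weakly to its law under $P$.
\end{lemma}

\begin{proof}
We begin with (ii). By \eqref{Gbound}, $\phi(X_t)+C\|\phi\|_{C^2}t$ is a $P_n$-submartingale for all $\phi\in C_c^\infty(\R^N)$. This implies tightness \cite[Theorem 1.4.6]{SV}. Let $P$ be a limit point. The closed graph property and \eqref{Gbound} give
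\begin{equation}\label{usc}
\limsup\G_{u_n}\phi(y_n)\le\G_u\phi(y)\qquad\text{whenever }y_n\to y\text{ in }\overline\Om .
\end{equation}
If $\chi\in C(\overline\Om)$ and $\chi>\G_u\phi$, then $\chi\ge\G_{u_n}\phi$ for large $n$. So $\phi(X_t)-\int_0^t\chi(X_s)ds$ is a supermartingale under $P_n$, and hence under $P$. Letting $\chi\downarrow\G_u\phi$, we see that $P$ is a $u$-diffusion. The laws of $X_\infty$ converge by Lemma \ref{basic}(iii).

For (i), take a smooth partition of unity $(\chi_i)$ in $\Om$ subordinate to balls $B(y_i,\delta(y_i)/n)$, and points $(A_i,b_i)\in\Sigma_u(y_i)$. Put $(A^n,b^n)=\sum\chi_i(A_i,b_i)$. The stochastic equation $dX=\delta^2b^n\,dt+\delta\sqrt{2A^n}\,dB$, with $B$ a Brownian motion, has locally Lipschitz coefficients. Its solution stays in $\Om$, as the test function $-\log\rho$ shows. The generators satisfy \eqref{Gbound} and \eqref{usc}, so the preceding argument applies.
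\end{proof}

Thus every solution $u$ has a trace, of mass $u(x_0)$. Suppose that \eqref{E} is differentiable. Then $\G_u$ is linear and elliptic, with continuous coefficients in $\Om$. Its martingale problem is well posed \cite[Chapters 7 and 10]{SV}, so the $u$-diffusion from $x$ is unique and strongly Markovian. Since $\CL_u\phi=u^{-1}L^u(u\phi)$, the exit law from $\Om_n$ of the diffusion from $x_0$ is $u\,\omega^{x_0}_{u,\Om_n}/u(x_0)$. The exit times tend to infinity. Hence $u$ has exactly one trace, and it is given by Definition \ref{deftr}.

\section{Boundary behavior and uniqueness}

Let $P$ be a $u$-diffusion from any point, and let $0<\eta\le\frac1{100}$. Put $\tau_0=0$ and define inductively
$$Y_n=X_{\tau_n},\qquad\delta_n=\delta(Y_n),\qquad\tau_{n+1}=\inf\{t>\tau_n:|X_t-Y_n|=\eta\delta_n\}.$$
By Lemma \ref{basic}, the $\tau_n$ are finite and tend to infinity, and $Y_n\to X_\infty$. In this section constants may depend on $\eta$.

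\begin{lemma}\label{step}
There are $c_1,c_2>0$ such that the following estimates hold.

(i) If $y'$ is $\F_{\tau_n}$-measurable and $|y'-Y_n|=\eta\delta_n$, then $P(|Y_{n+1}-y'|<\eta\delta_n/4\mid\F_{\tau_n})\ge c_1$.

(ii) For an $\F_{\tau_n}$-measurable $L\ge1$, let $\mathcal C_n(L)$ be the event that, for some $\ell>n$,
$$|Y_\ell-Y_n|\ge L\delta_n\qquad\text{and}\qquad\delta_j\le2\delta_n\quad\text{for }n\le j<\ell .$$
Then $P(\mathcal C_n(L)\mid\F_{\tau_n})\le Ce^{-c_2L}$.
\end{lemma}

\begin{proof}
By conditioning we may take $n=0$.

(i) Choose coordinates in which $B(Y_0,\eta\delta_0)$ is the unit ball and $y'=e_1$. In these coordinates the drifts are bounded by a constant. Let $\psi=\frac1{100}(x_1+\frac12)-\sum_{i\ge2}x_i^2$. Since $|\nabla\psi|\ge\frac1{100}$, we have $\CL_u(-\psi_+^a)\le0$ in the ball for a large constant $a\ge3$. Therefore
$$200^{-a}\le\E\,\psi_+^a(Y_1)\le P(\psi(Y_1)>0).$$
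On the unit sphere, $\psi>0$ implies $|x-e_1|<\frac14$.

(ii) Apply Lemma \ref{basic}(i) to the supersolution $\Psi_y$ of \eqref{barriers}, with $y=Y_0$. It gives $\E\Phi(Y_1)\le\lambda_0\Phi(Y_0)$, where $\lambda_0=(1+\eta^2)^{-\theta\gamma/2}<1$. By iteration and Jensen's inequality, $\phi_j=(\Phi(Y_j)/\Phi(Y_0))^{1/m}$ satisfies $\E\phi_j\le\lambda_0^{j/m}$.

On $\mathcal C_0(L)$, take the smallest possible $\ell$. For $j<\ell$ we have $|Y_j-Y_0|<L\delta_0$ and $\delta_j\le2\delta_0$. So \eqref{Phi} gives $\delta_j\le6L\delta_0\phi_j$. There are at most $2L$ indices $j<L$, whence
$$L\delta_0\le\eta\sum_{j<\ell}\delta_j\le4\eta L\delta_0+6\eta L\delta_0\sum_{j\ge L}\phi_j .$$
Thus $\sum_{j\ge L}\phi_j\ge1$ on $\mathcal C_0(L)$, and Markov's inequality completes the proof.
\end{proof}

The next proposition shows that the path cannot keep away from a set which approaches its endpoint nontangentially.

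\begin{proposition}\label{hit}
(i) The path visits each nonempty open subset of $\Om$ with positive probability.

(ii) Let $U\subset\Om$ be nonempty. Almost surely on the event $\{\liminf_{t\to\infty}k(X_t,U)>0\}$, the point $X_\infty$ is not in the closure of $U\cap\Gamma_R(X_\infty)$ for any $R\ge1$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{Moving towards $U$.} Put $d_n=k(Y_n,U)$ and suppose that $d_n\ge3\eta$. Take a curve from $Y_n$ to $U$ of quasihyperbolic length at most $d_n+\eta/10$. It meets the sphere $\partial B(Y_n,\eta\delta_n)$ at a first point $y'$, after a length at least $0.9\eta$. So $k(y',U)\le d_n-0.8\eta$. Points of this sphere within distance $\eta\delta_n/4$ of $y'$ are at quasihyperbolic distance at most $0.3\eta$ from $y'$. By Lemma \ref{step}(i),
\begin{equation}\label{approach}
P(d_{n+1}\le d_n-\eta/2\mid\F_{\tau_n})\ge c_1\qquad\text{on }\{d_n\ge3\eta\}.
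\end{equation}
Iterating this, with $U$ a single point and $\eta$ small, proves (i).

\textbf{Step 2.} \emph{A summation.} Choose $a>0$ with $c_1e^{a\eta/2}\ge2$, and put $Z_n=e^{-ad_n}\in(0,1]$. By \eqref{approach}, $\E[Z_{n+1}-Z_n\mid\F_{\tau_n}]\ge Z_n$ when $d_n\ge3\eta$. Fix $n_0$ and let $T=\inf\{n\ge n_0:d_n<3\eta\}$. Summing, we obtain
$$\E\sum_{n_0\le n<T}Z_n\le1 .$$
Let $L_n=1+ad_n/c_2$. By Lemma \ref{step}(ii), $P(\mathcal C_n(L_n)\mid\F_{\tau_n})\le CZ_n$. Hence the expected number of $n\in[n_0,T)$ for which $\mathcal C_n(L_n)$ occurs is finite. Almost surely on $\{T=\infty\}$, therefore,
\begin{equation}\label{goodpath}
d_n\to\infty\quad\text{and only finitely many of the events }\mathcal C_n(L_n)\text{ occur.}
\end{equation}
The event in (ii) is covered by countably many events $\{T=\infty\}$, as $\eta$ and $n_0$ vary. So it suffices to consider a path satisfying \eqref{goodpath}.

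\textbf{Step 3.} \emph{End of proof.} Let $\xi=X_\infty$. Suppose that there are points $e\in U\cap\Gamma_R(\xi)$ with $r=|e-\xi|$ arbitrarily small. Let $J_r=\{j:|Y_j-\xi|\le3r\}$. For $j\in J_r$, \eqref{unif} gives
$$d_j\le k(Y_j,e)\le C\log(2+12Rr/\delta_j).$$
As $r\to0$ we have $\min J_r\to\infty$. So $d_j$, and hence $r/\delta_j$, tends to infinity uniformly on $J_r$. We can thus fix $r$ so small that $0\notin J_r$ and, for all $j\in J_r$,
\begin{equation}\label{small}
\delta_j\le r/100,\qquad L_j\delta_j\le\sqrt{r\delta_j},\qquad\mathcal C_j(L_j)\text{ does not occur.}
\end{equation}
Since $|Y_{j+1}-Y_j|\le\eta|Y_j-\xi|$, there is $j_0$ with $r\le|Y_{j_0}-\xi|\le2r$. We construct $j_0<j_1<\cdots$ such that $Y_{j_i}\in B(Y_{j_0},r/2)$ and
\begin{equation}\label{double}
\delta_{j_{i+1}}>2\delta_{j_i},\qquad|Y_{j_{i+1}}-Y_{j_i}|<\sqrt{r\delta_{j_i}} .
\end{equation}
Suppose that $j_0,\dots,j_i$ have been chosen. Then $j_i\in J_r$ and $|Y_{j_i}-\xi|>r/2>L_{j_i}\delta_{j_i}$, so the path later leaves $B(Y_{j_i},L_{j_i}\delta_{j_i})$. By \eqref{small}, an index $j_{i+1}$ satisfying \eqref{double} occurs before it does so. Moreover,
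$$|Y_{j_{i+1}}-Y_{j_0}|\le\sqrt{r\delta_{j_i}}\sum_{l\ge0}2^{-l/2}<r/2 .$$
The construction therefore never stops. This is impossible, since $\delta$ is bounded.
\end{proof}

\begin{proof}[{\bf Proof of Theorem B}]
Let $P$ be a $u$-diffusion from $x$. By Lemma \ref{basic}(i), $(v/u)(X_t)$ converges a.s. to a finite limit $Z$. By \eqref{harn}, $\log(v/u)$ is Lipschitz for the distance $k$.

Let $s>0$ be rational and $U=\{v/u>s\}$. On $\{Z<s\}$ we have $\liminf k(X_t,U)>0$. Proposition \ref{hit} shows that, a.s. on this event, the nontangential upper limit of $v/u$ at $X_\infty$ is at most $s$. (This is obvious if $U$ is empty.) The lower limit is treated in the same way, with $U=\{v/u<s\}$ on $\{Z>s\}$. Hence the nontangential limit $f(X_\infty)$ exists and equals $Z$ a.s., and
\begin{equation}\label{fatoux}
\E\big[f(X_\infty)^\theta\mid\F_t\big]\le(v/u)^\theta(X_t).
\end{equation}
Take for $P$ a diffusion from $x_0$ which defines $\nu$. With $t=0$ we obtain \eqref{fatou}. If $f\ge1$ $\nu$-a.e., then \eqref{fatoux} gives $v\ge u$ along almost every path. By Proposition \ref{hit}(i) and continuity, $v\ge u$ in $\Om$.
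\end{proof}

\begin{corollary}\label{unique}
Two solutions with a common trace are equal.
\end{corollary}

\begin{proof}
Let $\nu$ be a trace of $u$ and of $v$. Then $u(x_0)=v(x_0)=\nu(\bd)$. Apply Theorem B in both directions. The limit $f$ of $v/u$ lies in $(0,\infty)$ $\nu$-a.e., and $\int(f^\theta+f^{-\theta}-2)\,d\nu\le0$. So $f=1$ $\nu$-a.e., and Theorem B gives $v\ge u\ge v$.
\end{proof}

\section{Isolated boundary singularities and existence}

\subsection{Solutions with one singular point}
We first prove an estimate of Carleson type.

\begin{lemma}\label{carleson}
Let $S\subset\overline\Om$ be compact and nonempty. Let $\N[u]=0$ in $\Om\setminus S$, and assume that \eqref{vanish} holds and that $u/\Psi\le a\delta^{-a}$ in $\Om\setminus S$ for some $a\ge1$. Then
\begin{equation}\label{carl}
u(y)\le C(a)\,\Psi(y)\,\delta(y)^\gamma\dist(y,S)^{-a-\gamma}\qquad\forall y\in\Om\setminus S .
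\end{equation}
\end{lemma}

\begin{proof}
Put $Q=u/\Psi$, $r=\frac12\dist(y,S)$, $O=\Om\cap B(y,r)$ and $s(x)=(r^2-|x-y|^2)/r$. The function $Qs^a$ tends to $0$ on $\partial O$, so it attains its maximum at a point $x\in O$. By \eqref{touch}, $\N[\Psi s^{-a}](x)\ge0$. Since $|\nabla\log s|\le2/s$ and $|D^2\log s|\le C/s^2$, \eqref{pert} implies $\delta(x)\ge c(a)s(x)$. Thus $Qs^a\le C(a)$ in $O$. In particular,
$$Q(y)\le C(a)\dist(y,S)^{-a}\qquad\forall y\in\Om\setminus S.$$
Next, $u/\Psi_y$ has no local maximum in $O$, by \eqref{touch}. It tends to $0$ on $\bd\cap\partial O$, and it is at most $C(a)r^{-a-\gamma}$ on $\Om\cap\partial B(y,r)$. Its value at $y$ obeys the same bound, which is \eqref{carl}.
\end{proof}

By \eqref{unif} and \eqref{harn}, the bound $u/\Psi\le a\delta^{-a}$ holds with a fixed $a$ for all solutions in $\Om$ with $u(x_0)=1$.

\begin{lemma}\label{kernel}
For each $y\in\bd$ there is a solution $K_y$ which satisfies \eqref{vanish} with $S=\{y\}$.
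\end{lemma}

\begin{proof}
Let $y_n\in\Om$ tend to $y$. Put $r_n=\delta(y_n)/2$, $S_n=\overline B(y_n,r_n)$ and $O_n=\Om\setminus\overline B(y_n,r_n/2)$. Let $s=r_n^2-|x-y_n|^2$. In the annulus $r_n/2<|x-y_n|<r_n$, \eqref{logeq} gives
$$\N[s^l]\ge\big(\tfrac\theta2l^2-Cl-C\big)r_n^2s^{-2}\ge0$$
for a large constant $l$. Choose $C_n$ so that $\overline u=C_n\Psi\rho^\gamma\ge s_+^l$. For $D\Subset\Om$, apply Lemma \ref{subsup} in $D\cap O_n$ with $\underline u=\max\{s_+^l,\varepsilon e^{a'x_1}\}$, where $a'$ is large and then $\varepsilon$ is small. Let $D\uparrow\Om$. Since $O_n$ is connected, \eqref{harn} yields a positive solution $u_n$ in $O_n$ with $s_+^l\le u_n\le\overline u$. Thus $u_n/\Psi\to0$ on $\bd$. Multiply $u_n$ by a constant so that $u_n(x_0)=1$.

Outside $B(y_n,r_n)$ we have $|\nabla u_n|\le Cu_n/\delta$. A curve which meets $S_n$ can be diverted along $\partial S_n$, at a cost of at most $\pi$ in quasihyperbolic length. Hence $u_n/\Psi\le a\delta^{-a}$ in $\Om\setminus S_n$, with $a$ independent of $n$. By Lemma \ref{carleson}, a subsequence converges to a solution in $\Om$ which satisfies \eqref{carl} with $S=\{y\}$.
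\end{proof}

\subsection{Nonlinear superposition}
We say that a solution $v$ is \emph{concentrated} on a Borel set $E\subset\bd$ if, for every solution $u$ and every $u$-diffusion from $x_0$, $(v/u)(X_t)\to0$ a.s. on $\{X_\infty\notin E\}$. By Lemma \ref{basic}(ii), $K_y$ is concentrated on $\{y\}$.

\begin{lemma}\label{superpose}
Let $v_1,\dots,v_J$ be solutions concentrated on disjoint Borel sets $E_1,\dots,E_J$. Let $\pi_j>0$ and $\sum\pi_j=1$. Then there are $t\in\R^J$, a solution $u$ with
\begin{equation}\label{between}
\max_je^{t_j}v_j\le u\le\Big(\sum_j(e^{t_j}v_j)^\theta\Big)^{1/\theta},
\end{equation}
and a $u$-diffusion $P$ from $x_0$, such that $P(X_\infty\in E_j)=\pi_j$ for all $j$. Moreover, $P$-a.s.,
\begin{equation}\label{indic}
\lim_{T\to\infty}(e^{t_j}v_j/u)(X_T)=\mathbf 1_{E_j}(X_\infty).
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{A family of solutions.} For each $t$, Lemmas \ref{convex} and \ref{subsup} give a solution $u$ satisfying \eqref{between}. Let $P$ be any $u$-diffusion from $x_0$. The limits $Z_j$ on the left of \eqref{indic} satisfy $\max Z_j\le1\le\sum Z_j^\theta$, and $Z_j=0$ unless $X_\infty\in E_j$. Hence $X_\infty\in\bigcup E_j$ and \eqref{indic} holds a.s.

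Let $u'$ be a solution satisfying \eqref{between} with $t'$ in place of $t$. It follows that
\begin{equation}\label{ratio}
(u'/u)(X_T)\to e^{t'_j-t_j}\quad\text{a.s. on }\{X_\infty\in E_j\}.
\end{equation}
For $t'=t$, Theorem B gives $u'\ge u$, and so $u'=u$ by symmetry. Thus $u=u_t$ is determined by $t$. By compactness, it depends continuously on $t$.

\textbf{Step 2.} \emph{The exit probabilities.} Let $\Pi(t)$ be the set of vectors $(P(X_\infty\in E_j))_j$, where $P$ ranges over the $u_t$-diffusions from $x_0$. It is a nonempty convex subset of the unit simplex. We claim that $\Pi$ has closed graph.

Let $t^n\to t$, and let $P_n$ be a $u_{t^n}$-diffusion. By Lemma \ref{stab} we may assume that $P_n$ converges to a $u_t$-diffusion $P$. The functions $q_n=(e^{t^n_j}v_j/u_{t^n})^\theta$ are bounded by $1$ and converge locally uniformly in $\Om$ to $q=(e^{t_j}v_j/u_t)^\theta$. By \eqref{indic} and the supermartingale property, for each $T$,
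$$\limsup_nP_n(X_\infty\in E_j)\le\lim_n\E_{P_n}q_n(X_T)=\E_Pq(X_T).$$
The last term tends to $P(X_\infty\in E_j)$ as $T\to\infty$. As the probabilities sum to $1$, they all converge. This proves the claim.

\textbf{Step 3.} \emph{Minimization.} Let $W(t)=\log u_t(x_0)$. By \eqref{ratio}, \eqref{fatou} and Jensen's inequality,
\begin{equation}\label{subgrad}
W(t')-W(t)\ge\pi'\cdot(t'-t)\qquad\forall\pi'\in\Pi(t).
\end{equation}
The continuous function $W(t)-\pi\cdot t$ is unchanged when a constant is added to all the $t_j$. When $\max t_j=0$, \eqref{between} bounds it from below by $\sum\pi_j|t_j|+\min_j\log v_j(x_0)$. So it attains its minimum at some $t$.

Let $e\in\R^J$, $\varepsilon>0$ and $\pi^\varepsilon\in\Pi(t+\varepsilon e)$. By \eqref{subgrad} and minimality,
$$\varepsilon\,\pi^\varepsilon\cdot e\ge W(t+\varepsilon e)-W(t)\ge\varepsilon\,\pi\cdot e .$$
Letting $\varepsilon\to0$, we find $\pi'\in\Pi(t)$ with $\pi'\cdot e\ge\pi\cdot e$. Since $e$ is arbitrary and $\Pi(t)$ is compact and convex, $\pi\in\Pi(t)$.
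\end{proof}

\begin{proof}[{\bf Proof of Theorems A and C}]
Every solution has a trace by Section 3, and uniqueness is Corollary \ref{unique}. For existence we may assume, by homogeneity, that $\nu$ is a probability measure. Let $S$ be a compact set which carries $\nu$. Choose finitely supported probability measures $\nu_n\to\nu$ on $S$.

Apply Lemma \ref{superpose} to the kernels $K_y$, where $y$ ranges over the atoms of $\nu_n$. After normalization we get a solution $u_n$ with $u_n(x_0)=1$ and trace $\nu_n$. By \eqref{between} it satisfies \eqref{vanish}, and hence \eqref{carl} with constants independent of $n$. A subsequence converges in $C^2_{loc}(\Om)$ to a solution $u$ satisfying \eqref{carl}. By Lemma \ref{stab}(ii), $\nu$ is a trace of $u$. Thus $\K[\nu]$ exists and satisfies \eqref{vanish}.

Compactness, Lemma \ref{stab}(ii) and uniqueness show that $\K$ is continuous. In the differentiable case each solution has only one trace. So $\K$ is bijective, and its inverse is continuous by Lemma \ref{stab}(ii). This proves Theorem A.

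We have also shown that a solution with a trace supported in $S$ satisfies \eqref{vanish}. Conversely, assume \eqref{vanish}. Along every $u$-diffusion $u/\Psi\to\infty$ a.s., by Lemma \ref{basic}(ii), so $X_\infty\in S$. Hence all the traces of $u$ are supported in $S$. For $S=\{y\}$ they are multiples of the Dirac mass at $y$, and $u$ is a multiple of $K_y$.
\end{proof}

\section{The Dirichlet problem}

Under the hypotheses of Theorem D, let $P_u^x$ be the $u$-diffusion from $x$ and let $\omega_u^x$ be the law of $X_\infty$. We omit $x$ when $x=x_0$, so that $\omega_u=\tr(u)/u(x_0)$. By the strong Markov property, $x\mapsto\omega_u^x(E)$ is a nonnegative $\CL_u$ harmonic function for each Borel set $E$. Harnack's inequality gives
\begin{equation}\label{basept}
C(x)^{-1}\omega_u\le\omega_u^x\le C(x)\,\omega_u ,
\end{equation}
with $C(x)$ independent of $u$.

\begin{proof}[{\bf Proof of Theorem D}]
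\textbf{Step 1.} \emph{Proof of (i).} Put $z=\log(u_0/u)$ and $I_t=\int_0^t(\delta^2|\nabla z|^2)(X_s)\,ds$. Under $P_u$, It\^o's formula and \eqref{key} give
$$z(X_t)\le z(x_0)+M_t-\theta I_t ,$$
where $M$ is a continuous martingale with $\langle M\rangle=2I$. On $\{I_\infty=\infty\}$ we have $M_t/I_t\to0$, so $z(X_t)\to-\infty$. Hence $I_\infty<\infty$ a.s. on $\{X_\infty\in E\}$.

The drifts of $\CL_u$ and $\CL_{u_0}$ differ by at most $C|\nabla z|$. By Girsanov's theorem and uniqueness for the martingale problem, $P_u$ and $P_{u_0}$ are equivalent up to the time when $I_t$ reaches a given level $n$. They are therefore equivalent on $\{I_\infty<n\}$ for each $n$. Thus $\omega_u\ll\omega_{u_0}$ on $E$, and the converse holds by symmetry. Outside $E$, Theorem B shows that $u/u_0\to0$ $\omega_{u_0}$-a.e. and $u/u_0\to\infty$ $\omega_u$-a.e. This proves (i).

We note a consequence of (i): $u_0$ is concentrated on every Borel set which carries $\nu_0$.

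\textbf{Step 2.} \emph{Injectivity in (ii).} If $u/u_0\to1$ $\nu_0$-a.e., then $E$ carries $\nu_0$, so $\sigma(\bd)<1$ by (i). Let $v$ be another such solution with the same $\sigma$. Let $f$ be the nontangential limit of $v/u$, and let $\ell=v(x_0)/u(x_0)$. Then $f=1$ $\nu_0$-a.e. Consider the probability measure $\varpi=\sigma+(1-\sigma(\bd))\omega_{u_0}$. Theorem B gives
$$\int f^\theta d\varpi=\int f^\theta d\omega_u\le\ell^\theta,\qquad\int f^{-\theta}d\varpi=\int f^{-\theta}d\omega_v\le\ell^{-\theta}.$$
Hence $f=\ell$ $\varpi$-a.e., and so $\ell=1$. By Theorem B, $u=v$.

\textbf{Step 3.} \emph{Surjectivity in (ii).} The measure $\sigma=0$ corresponds to $u_0$. Let $\sigma$ have mass $s\in(0,1)$ and be carried by a Borel set $S$ with $\nu_0(S)=0$. Choose measures $\sigma_n\to\sigma$ of mass $s$, with finite supports $S_n\subset S$.

Apply Lemma \ref{superpose} to the kernels $K_y$, $y\in S_n$, together with $u_0$, which is concentrated on $\bd\setminus S_n$. Normalize the coefficient of $u_0$ to be $1$. We obtain solutions $u_n\ge u_0$ such that $\omega_{u_n}=\sigma_n$ on $S_n$, and $u_0/u_n\to1$ $\omega_{u_n}$-a.e. outside $S_n$. By \eqref{basept} and \eqref{fatoux},
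$$h_n(x):=\omega^x_{u_n}(\bd\setminus S_n)\le(u_0/u_n)^\theta(x),\qquad h_n(x_0)=1-s .$$
In particular $u_n(x_0)$ is bounded. Along a subsequence, $u_n\to u\ge u_0$ and $h_n\to h$ locally uniformly, where $u$ is a solution and
$$\CL_uh=0,\qquad0\le h\le(u_0/u)^\theta,\qquad h(x_0)=1-s .$$
By Lemma \ref{stab}, $\omega^x_{u_n}\to\omega_u^x$ for each $x$. Hence $\omega_u\ge\sigma$. Any weak limit of the restrictions of $\omega^x_{u_n}$ to $S_n$ has mass $1-h(x)$. It is at most $\omega_u^x$, and at most $C(x)\sigma$ by \eqref{basept}. Therefore $1-h(x)\le\omega^x_u(S)$.

Under $P_u$, the martingale $\omega_u^{X_t}(S)$ tends to $\mathbf 1_S(X_\infty)$. So $h(X_t)\to1$ and $(u_0/u)(X_t)\to1$ a.s. on $\{X_\infty\notin S\}$. On $\{X_\infty\in S\}$ both limits are $0$, since $u_0$ is concentrated on $\bd\setminus S$. As $h(X_t)$ is a bounded martingale, $\omega_u(\bd\setminus S)=h(x_0)=1-s$. Thus $\omega_u=\sigma$ on $S$, while $\omega_u\ll\nu_0$ outside $S$ by (i). So the singular part of $\omega_u$ is $\sigma$.

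Finally, $u\ge u_0$ and Theorem B show that $E$ carries $\nu_0$. By (i), $\nu_0\ll\omega_u$. Hence $u/u_0\to1$ $\nu_0$-a.e.
\end{proof}

\begin{proof}[{\bf Proof of Theorem E}]
A function $v$ solves \eqref{HJ} if and only if $u=e^{-a_1v}$ solves \eqref{model} with parameter $a_1\mu$ and
$$g(x,p)=|p|^2-a_1H(x,-p/a_1).$$
By \eqref{H}, $g$ is concave in $p$, satisfies \eqref{g1}, and has bounded second derivatives in $p$. A direct computation gives $\CL_u=\Delta-\nabla_pH(x,\nabla v)\cdot\nabla$.

Choose $\tilde\mu\in(a_2\mu,C_H(\Om))$ and a positive $L_{\tilde\mu}$ harmonic function $\phi$. Since $H\le a_2|p|^2$, the function $V=-a_2^{-1}\log\phi$ satisfies
$$-\Delta V+H(x,\nabla V)\le-\frac{\tilde\mu}{a_2\delta^2}.$$
So $e^{-a_1V}$ is a supersolution with parameter $a_1\tilde\mu/a_2$, and $a_1\mu<\mu^*$. The first part of the theorem follows from Theorem A, with $\omega_v=\tr(u)/u(x_0)$.

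If $\mu=0$, the constant $1$ is a solution with trace $\omega$. By Theorem B, $e^{-a_1v}$ has a finite nontangential limit $\omega$-a.e. By Theorem D(i), $\omega_{v_0}$ is equivalent to $\omega$ when $v_0$ is bounded. The last assertion is then Theorem D(ii).
\end{proof}

\appendix
\section{A solution without boundary limits}

\begin{proof}[{\bf Proof of Proposition F}]
Choose positive integers $n_j$, $j\ge1$, such that $n_{j+1}\ge16^jn_j$ and $h(2^{j+1}n_j)\le2^{-j}n_j^2$. Put
$$\epsilon_j=e^{-n_jx_N},\qquad\phi=\sum_j\epsilon_j\cos(n_jx_1),\qquad\chi=\sum_j2^{-j}\epsilon_j\in(0,1).$$
The function $\phi$ is harmonic, hence a supersolution. Moreover,
$$|\nabla(\phi+\chi)|\le2\sum_jn_j\epsilon_j\le\max_j2^{j+1}n_j\epsilon_j .$$
By convexity, $h(|\nabla(\phi+\chi)|)\le\max_j\epsilon_jh(2^{j+1}n_j)\le\Delta\chi$. So $\phi+\chi-1$ is a subsolution. Lemma \ref{subsup} gives a solution $v$ with $\phi-1\le v\le\phi$.

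On the hyperplane $x_N=4^{-J}n_J^{-1}$ we have $\phi=\sum_{j\le J}\cos(n_jx_1)+O(1)$, uniformly in $J$. By the law of the iterated logarithm for lacunary series \cite{We}, these sums are unbounded above and below for a.e. $x_1$.
\end{proof}

\end{document}
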